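\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\PG{\mathrm{PG}}
\def\PS{\mathrm{PS}}

\title{Counting caps and other substructures by peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mattheus and Van de Voorde used hypergraph container theorems to show that $\PG(3,q)$ has at most $\binom{(1+o(1))q^2}{m}$ caps of size $m\ge cq\ln^3q$. We give a short, self-contained proof, valid for all $m\gg q\ln^{3/2}q$. It consists of a peeling argument and one application of the Cauchy--Schwarz inequality. It needs neither hypergraph container theorems nor the Kleitman--Winston algorithm, on which Nenadov's simpler treatment of the planar case relies. The same argument recovers the bounds of Mattheus and Van de Voorde for caps in $p$-random subsets of $\PG(r,q)$, and their counts of partial ovoids, EKR-sets of flags and partial spreads.
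\end{abstract}

\section{Introduction}

Among the most studied substructures of a finite projective space are its {\em caps}, the point sets meeting every line in at most two points. In a plane they are called {\em arcs}. Besides asking how large a cap can be, one may ask how many caps there are of a given size. The subsets of one large cap give a lower bound, and the problem is to decide when this bound is close to the truth.

For arcs, this question was studied by Roche-Newton and Warren \cite{RNW}, by Bhowmick and Roche-Newton \cite{BRN}, and by Chen, Liu, Nie and Zeng \cite{CLNZ}. In $\PG(3,q)$, an elliptic quadric contains $\binom{q^2+1}{m}$ caps of size $m$, and Mattheus and Van de Voorde proved the following counterpart.

\begin{theorem}[{\cite[Section 3.2]{MV}}]\label{thm:MV}
There is a constant $c>0$ such that, for $m\ge cq\ln^3q$ and $q\to\infty$, the space $\PG(3,q)$ has at most $\binom{(1+o(1))q^2}{m}$ caps of size $m$.
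\end{theorem}

All of these papers use the hypergraph container method \cite{BMS,ST15}, which produces a short list of small sets, the {\em containers}, such that each cap lies in one of them. The proof of Theorem~\ref{thm:MV} in \cite{MV} combines two container theorems from \cite{ST16} with a supersaturation result for collinear triples.

Two simplifications have since appeared for the plane. Lim, Nie and Zeng \cite{LNZ} gave a simpler treatment of arcs in random sets, still based on hypergraph containers. Closest to the present paper is the work of Nenadov \cite{Nen}, whose argument is the simplest we know of. He showed that $\mathbb F_q^2$ has at most $\binom{(1+\varepsilon)q}{m}$ arcs of size $m\ge C_\varepsilon q^{1/2}\ln^{3/2}q$. He fixes a small part $F$ of the arc, joins two points if they are collinear with a point of $F$, proves that this graph is locally dense, and applies the graph container lemma of \cite{KLRS}. That lemma is in turn proved by the algorithm of Kleitman and Winston \cite{KW}. Nenadov also points out that his ideas apply to some of the problems in \cite{MV}.

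In this paper we show that no container lemma is needed. The Kleitman--Winston algorithm encodes one unknown cap. It must therefore deal with useful points that fail to belong to that cap, and one must check that the container can be reconstructed from the code. We work instead with an arbitrary {\em family} of caps, and only look for {\em one} small set $S$ such that the members through $S$ have a small union. Any point of any surviving member may be added to $S$, so a plain greedy choice finds such a set. We then delete the members through $S$ and start again. No set $S$ can occur twice, and this bounds the number of containers.

The ingredients have the following origins. The convexity count on the lines through a point is used in \cite{BRN,MV}. Summing it over the points of a subcap is the idea of \cite{Nen}, where it is traced to \cite{KLRS,KW}, and choosing a point that excludes many others goes back to \cite{KW}. Repeatedly deleting the members of a family that are singled out by a small set is familiar from recursive teaching in learning theory \cite{ZLHZ,DFSZ} and from the spread approximations of Kupavskii and Zakharov \cite{KZ}. Our contribution is to use such a deletion in place of the container algorithm, and to run the geometric count in a single pass with no error parameter.

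Throughout, substructures are counted as sets and not up to isomorphism. Asymptotic notation refers to $q\to\infty$ with dimensions and ranks fixed, and $f\ll g$ means $f=o(g)$.

\paragraph{Organisation of the paper and main results}
Section~\ref{sec:graphs} opens with the {\bf peeling lemma} (Lemma~\ref{lem:peel}) and applies it to graphs. This gives the counts in \cite{MV} of
\begin{itemize}
\item partial ovoids and EKR-sets of flags in polar spaces (Propositions~\ref{prop:ovoids} and~\ref{prop:EKR});
\item partial spreads, now of subspaces of any dimension (Proposition~\ref{prop:spreads}).
\end{itemize}
Section~\ref{sec:caps} treats {\bf caps} and proves, in slightly stronger form, the two main results of \cite{MV} on them:
\begin{itemize}
\item the bounds for the largest cap in a $p$-random subset of $\PG(r,q)$ (Theorem~\ref{thm:random});
\item the count of caps in $\PG(3,q)$ (Corollary~\ref{cor:count}).
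\end{itemize}
The entire proof of Theorem~\ref{thm:MV} consists of Lemma~\ref{lem:peel}, Lemma~\ref{lem:step}, Theorem~\ref{thm:caps} and Corollary~\ref{cor:count}. These can be read independently of everything else.

\section{The peeling method for graphs}\label{sec:graphs}

For a family of sets $\cF$ and a set $S$, write
\[
\cF_S=\{I\in\cF: S\subseteq I\},\qquad U(S)=\bigcup_{I\in\cF_S}I .
\]
The family to which $U(S)$ refers will always be called $\cF$. If $x\in U(S)$, then $\cF_{S\cup\{x\}}$ is non-empty and $U(S\cup\{x\})\subseteq U(S)$.

\begin{lemma}[The peeling lemma]\label{lem:peel}
Let $n,t\ge2$ and $a\ge1$ be integers, and let $\cI$ be a family of subsets of an $n$-set. Suppose that for every non-empty $\cF\subseteq\cI$ there is a set $S$ with
\[
|S|\le t,\qquad \cF_S\ne\emptyset,\qquad |U(S)|\le a.
\]
Then there is a collection of at most $n^t$ sets, each of size at most $a$, such that every member of $\cI$ lies in one of them. In particular, the number of members of $\cI$ of size $m\ge1$ is at most
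\begin{equation}\label{eq:count}
n^t\binom am\le\binom{\lceil n^{t/m}a\rceil}{m}.
\end{equation}
\end{lemma}

\begin{proof}
Start with $\cF=\cI$. Choose $S$ as in the hypothesis, record the set $U(S)$, and delete the members of $\cF_S$ from $\cF$. Repeat until $\cF$ is empty. Each member of $\cI$ lies in the set that was recorded when it was deleted. Once $S$ has been used, no remaining member contains it, so it is never used again. Hence at most $\sum_{j\le t}\binom nj\le n^t$ sets are recorded.

Inequality \eqref{eq:count} is trivial for $m>a$. Otherwise, put $c=n^{t/m}\ge1$ and multiply the inequalities $c(a-i)\le\lceil ca\rceil-i$ for $0\le i<m$.
\end{proof}

For graphs we obtain the following substitute for the container lemma of \cite{KLRS}.

\begin{theorem}\label{thm:graphs}
Let $G$ be a graph on $n\ge2$ vertices, let $\alpha>0$ and $0<\beta\le1$, and put $t=\lceil\beta^{-1}\ln n\rceil+1$. Suppose that every vertex set $U$ with $|U|>\alpha$ contains a vertex with at least $\beta(|U|-\alpha)$ neighbours in $U$. Then $G$ has at most $n^t\binom{\lceil\alpha\rceil}{m}$ independent sets of size $m$. If $\alpha\to\infty$ and $m\gg\beta^{-1}\ln^2n$, this is at most $\binom{(1+o(1))\alpha}{m}$.
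\end{theorem}

\begin{proof}
Let $\cF$ be a non-empty family of independent sets, and put $g(S)=|U(S)|-\alpha$. Start with $S=\emptyset$. While $g(S)\ge1$, add to $S$ a vertex of $U(S)$ with at least $\beta g(S)$ neighbours in $U(S)$. The family $\cF_S$ stays non-empty and these neighbours leave $U(S)$, so the new value of $g(S)$ is at most $1-\beta$ times the old one. Since $g(\emptyset)<n\le\exp(\beta t)$, we stop after at most $t$ steps, and then $|U(S)|\le\lceil\alpha\rceil$. Now apply Lemma~\ref{lem:peel}. The last assertion follows from \eqref{eq:count}, because $n^{t/m}\to1$.
\end{proof}

\begin{cor}\label{cor:regular}
Consider a sequence of $d$-regular graphs on $n$ vertices, with $d\ge1$ and smallest eigenvalue $\lambda$, for which $\alpha=\frac{-\lambda n}{d-\lambda}$ tends to infinity. For $m\gg\frac nd\ln^2n$, these graphs have at most $\binom{(1+o(1))\alpha}{m}$ independent sets of size $m$.
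\end{cor}

\begin{proof}
We argue as in the proof of Hoffman's bound in \cite{Hae}. Let $A$ be the adjacency matrix and $J$ the all-one matrix. The matrix $A-\lambda I-\frac{d-\lambda}{n}J$ annihilates the all-one vector and agrees with $A-\lambda I$ on its orthogonal complement, so it is positive semidefinite. Evaluating its quadratic form at the characteristic vector of a non-empty set $U$ shows that $U$ induces a graph of average degree at least
\[
\frac{d-\lambda}{n}|U|+\lambda=\frac{d-\lambda}{n}(|U|-\alpha).
\]
As $\lambda<0$, Theorem~\ref{thm:graphs} applies with $\beta=d/n$.
\end{proof}

In each of the following three applications, the corresponding threshold for $m$ in \cite{MV} has a factor $\ln^4q$ where ours has $\ln^2q$.

\subsection{Partial ovoids in polar spaces}

Let $\PS(r,e,q)$ be a finite classical polar space of rank $r\ge2$ over $\mathbb F_q$ in which each next-to-maximal subspace lies on $q^e+1$ generators. A {\em partial ovoid} is an independent set of its collinearity graph.

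\begin{prop}\label{prop:ovoids}
For $m\gg q\ln^2q$, the space $\PS(r,e,q)$ has at most $\binom{(1+o(1))(q^{r+e-1}+1)}{m}$ partial ovoids of size $m$.
\end{prop}

\begin{proof}
By \cite[Theorem 2.2.12]{BVM}, the collinearity graph is regular with
\[
n=\frac{q^r-1}{q-1}(q^{r+e-1}+1),\qquad d=\frac{q^r-q}{q-1}(q^{r+e-2}+1),\qquad \lambda=-q^{r+e-2}-1.
\]
Thus $\alpha=q^{r+e-1}+1$ and $n/d=O(q)$ in Corollary~\ref{cor:regular}.
\end{proof}

\subsection{EKR-sets of flags in polar spaces}

An {\em EKR-set} of maximal flags is a set of maximal flags no two of which are opposite, that is, an independent set of the oppositeness graph.

\begin{prop}\label{prop:EKR}
Suppose that $e\ge1$ or that $r$ is even. Let $n$ be the number of maximal flags of $\PS(r,e,q)$, and let $\alpha=n/(q^{r+e-1}+1)$ be the number of those whose generator contains a given point. For $m\gg\ln^2q$, there are at most $\binom{(1+o(1))\alpha}{m}$ EKR-sets of maximal flags of size $m$.
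\end{prop}

\begin{proof}
Under these assumptions the oppositeness graph is regular with $d=q^{r(r+e-1)}$, $n=\Theta(d)$ and $\lambda=-q^{(r-1)(r+e-1)}$; see \cite{DBMM}. Apply Corollary~\ref{cor:regular}.
\end{proof}

\subsection{Partial spreads in projective spaces}

A {\em partial $(k-1)$-spread} is a set of mutually disjoint projective subspaces of dimension $k-1$. The cases $k=2$ and $(r,k)=(6,3)$ of the next result are treated separately in \cite{MV}.

\begin{prop}\label{prop:spreads}
Let $2\le k\le r/2$ and $\alpha=(q^r-1)/(q^k-1)$. For $m\gg q^{r-k-1}\ln^2q$, the space $\PG(r-1,q)$ has at most $\binom{(1+o(1))\alpha}{m}$ partial $(k-1)$-spreads of size $m$.
\end{prop}

\begin{proof}
Join two $(k-1)$-spaces if they meet. Each has $v=(q^k-1)/(q-1)$ points, and the whole space has $\alpha v$ points. Let $U$ be a set of more than $\alpha$ such subspaces. By the Cauchy--Schwarz inequality, there are at least
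\[
\frac{(|U|v)^2}{\alpha v}-|U|v=\frac{|U|v}{\alpha}(|U|-\alpha)
\]
triples $(\pi,\pi',P)$ with $\pi\ne\pi'$ in $U$ and $P\in\pi\cap\pi'$. Two distinct members of $U$ share fewer than $v/q$ points, so Theorem~\ref{thm:graphs} applies with $\beta=q/\alpha$ and $\ln n=O(\ln q)$.
\end{proof}

\section{The peeling method for caps}\label{sec:caps}

Fix $r\ge2$. Every point of $\PG(r,q)$ lies on $\theta=(q^r-1)/(q-1)$ lines, and there are $n=q\theta+1$ points in all. Given a family $\cF$ of caps, define the {\em excess} of a point set $S$ by
\[
g(S)=|U(S)|-(\theta+1).
\]
The next lemma contains all the geometry that we need.

\begin{lemma}\label{lem:step}
Let $\cF$ be a family of caps, and let $S$ be a set of $k$ points with $g(S)>0$. Then some $x\in U(S)\setminus S$ satisfies
\[
g(S\cup\{x\})\le\Bigl(1-\frac k\theta\Bigr)g(S).
\]
\end{lemma}

\begin{proof}
Write $U=U(S)$, $g=g(S)$ and $u=|U|-1=\theta+g$. If $k=0$, any $x\in U$ will do, so let $k\ge1$. Since $U$ is non-empty, it contains $S$. Moreover $S\cup\{z\}$ is a cap for every $z\in U$, so
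\begin{equation}\label{eq:line}
\text{a line containing three points of $U$ contains at most one point of $S$.}
\end{equation}

Let $P\in S$, and let $w_1,\dots,w_\theta$ be the numbers of points of $U\setminus\{P\}$ on the lines through $P$. Their sum is $u$. By the Cauchy--Schwarz inequality, the number of ordered pairs $(x,y)$ of distinct points of $U\setminus\{P\}$ with $P,x,y$ collinear is
\[
\sum_{i=1}^{\theta}w_i(w_i-1)\ge\frac{u^2}{\theta}-u=\frac{ug}{\theta}.
\]
By \eqref{eq:line}, both points of such a pair lie outside $S$, and different points $P\in S$ give different pairs. So we have at least $kug/\theta$ pairs in total. As $|U\setminus S|\le u$, some $x\in U\setminus S$ is the first entry of at least $kg/\theta$ of these pairs $(x,y)$. A cap through $S\cup\{x\}$ contains none of the corresponding points $y$, and therefore $|U(S\cup\{x\})|\le|U|-kg/\theta$.
\end{proof}

\begin{theorem}\label{thm:caps}
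Let $t=\lceil\sqrt{2\theta\ln n}\,\rceil+1$. There is a collection of at most $n^t$ point sets, each of size at most $\theta+1$, such that every cap of $\PG(r,q)$ lies in one of them.
\end{theorem}

\begin{proof}
Let $\cF$ be a non-empty family of caps. Start with $S=\emptyset$, and add points by Lemma~\ref{lem:step} for as long as $g(S)>0$. The family $\cF_S$ stays non-empty. If the integer $g(S)$ were still positive after $t$ steps, we would have
\[
1\le g(S)\le g(\emptyset)\prod_{k=0}^{t-1}\exp\Bigl(-\frac k\theta\Bigr)<n\exp\Bigl(-\frac{t(t-1)}{2\theta}\Bigr)\le1,
\]
which is absurd. So we stop with $|S|\le t$ and $|U(S)|\le\theta+1$, and Lemma~\ref{lem:peel} applies.
\end{proof}

\begin{remark}
We compare this with the earlier arguments.
\begin{enumerate}
\item The proof in \cite{Nen} uses one set of points to define a graph and a second set as the fingerprint for the container lemma. It also needs a margin $\varepsilon$ to bound the density of that graph from below. Here the single set $S$ plays both roles, and working with the excess removes the margin. The exponent $3/2$ of the logarithm in the applications below is the same as in \cite{Nen}.
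\item Theorem~\ref{thm:caps} holds for every $q$. The size $\theta+1$ cannot be lowered in general, since for $r=2$ and $q$ even it is the size of a hyperoval. We do not bound the number of collinear triples in a container. In \cite{MV} such a bound is an intermediate step towards bounding its size.
\end{enumerate}
\end{remark}

In both applications we write
\[
L=\ln(n^t)=\Theta\bigl(q^{(r-1)/2}\ln^{3/2}q\bigr).
\]

\subsection{First application: caps in random subsets of $\PG(r,q)$}

Let $R$ contain each point of $\PG(r,q)$ independently with probability $p=p(q)$, and let $\alpha_p$ be the size of the largest cap in $R$. We use two standard facts about a binomial random variable $X$ with mean $\mu$. By Chebyshev's inequality, if $\mu\to\infty$ then $X=(1+o(1))\mu$ asymptotically almost surely (a.a.s.). By Chernoff's bound \cite[Theorem 2.1]{JLR}, for $s>0$,
\begin{equation}\label{eq:chernoff}
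\Pr(X\ge\mu+s)\le\exp\Bigl(-\frac{s^2}{2\mu+s}\Bigr).
\end{equation}

\begin{theorem}\label{thm:random}
Put $\mu=p(\theta+1)$. Each of the following holds a.a.s.
\begin{enumerate}
\item[(i)] For every $p$,
\[
\alpha_p\le\mu+2\sqrt{\mu L}+2L=O\bigl(pq^{r-1}+q^{(r-1)/2}\ln^{3/2}q\bigr).
\]
\item[(ii)] If $q^{-r}\ll p\ll q^{-(r+1)/2}$, then $\alpha_p=(1+o(1))pq^r$.
\item[(iii)] If $p\ge q^{-(r+1)/2}/\ln q$, then $\alpha_p\ge(1-o(1))q^{(r-1)/2}/\ln q$.
\item[(iv)] If $r\in\{2,3\}$ and $p\gg q^{-(r-1)}$, then $\alpha_p\ge(1-o(1))pq^{r-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{The upper bound (i).} Enlarge the sets of Theorem~\ref{thm:caps} to size exactly $\theta+1$. The number $s=2\sqrt{\mu L}+2L$ satisfies $s^2=2s\sqrt{\mu L}+2sL\ge2L(2\mu+s)$. By \eqref{eq:chernoff}, the probability that one of these sets contains at least $\mu+s$ points of $R$ is at most $\exp(L-2L)=o(1)$. Every cap lies in one of the sets, so (i) follows.

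The other parts are routine, and we argue as in \cite{MV}.

\textbf{Small $p$.} In the range of (ii), a.a.s.\ $|R|=(1+o(1))pq^r$. The expected number of collinear triples in $R$ is at most $p^3n^2q=o(pq^r)$, so by Markov's inequality their number is a.a.s.\ $o(pq^r)$. Deleting a point from each leaves a cap, which proves (ii).

\textbf{The lower bounds.} Part (iii) follows from (ii) at $p=q^{-(r+1)/2}/\ln q$, since $\alpha_p$ is stochastically increasing in $p$. For (iv), intersect $R$ with a conic or an elliptic quadric, which is a cap of size $q^{r-1}+1$.
\end{proof}

Part (i) gives $\alpha_p=O(q^{(r-1)/2}\ln^2q)$ for $p\le q^{-(r-1)/2}\ln^2q$, and $\alpha_p=O(pq^{r-1})$ for larger $p$. Hence Theorem~\ref{thm:random} contains all the bounds of \cite[Section 3.1]{MV}. For $r\in\{2,3\}$ and $p\gg q^{-(r-1)/2}\ln^{3/2}q$, parts (i) and (iv) also determine the leading constant: a.a.s.\ $\alpha_p=(1+o(1))pq^{r-1}$. In the affine plane this was shown in \cite{LNZ} for $p\ge q^{-1/2}\log^3q$.

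\subsection{Second application: the number of caps in $\PG(3,q)$}

\begin{cor}\label{cor:count}
For $m\gg q^{(r-1)/2}\ln^{3/2}q$, the space $\PG(r,q)$ has at most $\binom{(1+o(1))q^{r-1}}{m}$ caps of size $m$. In particular, for $m\gg q\ln^{3/2}q$, the number of caps of size $m$ in $\PG(3,q)$ is at most
\[
\binom{(1+o(1))q^2}{m}.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:caps} and \eqref{eq:count}, the number of caps of size $m$ is at most
\[
n^t\binom{\theta+1}{m}\le\binom{\lceil\exp(L/m)(\theta+1)\rceil}{m}.
\]
Here $L/m\to0$ and $\theta+1=(1+o(1))q^{r-1}$.
\end{proof}

This proves Theorem~\ref{thm:MV} for every $c>0$, with an error term $o(1)$ that is $O(\ln^{-3/2}q)$ uniformly in $m\ge cq\ln^3q$.

\end{document}
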